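\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Q}{{\rm Q}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\ch}{{\sf Ch}}
\newcommand{\ent}{{\rm Ent}}
\newcommand{\lip}{\operatorname{lip}_a}
\newcommand{\pr}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
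\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\lims}{\varlimsup}
\newcommand{\limi}{\varliminf}

\title{Stability of the heat flow under weak convergence of pyramids, for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, under a uniform $\CD(K,\infty)$ condition, the heat flow is stable on the whole of Gromov's compactification of the concentration topology. More precisely:
\begin{itemize}
\item[i)] Every pyramid is represented by an extended metric measure space $\X$ such that, along any sequence of $\CD(K,\infty)$ spaces converging to the pyramid, the $p$-Cheeger energies Mosco-converge to those of $\X$ for every $p\in[1,\infty)$. Their gradient flows converge as well.
\item[ii)] Along $\RCD(0,\infty)$ spaces, all min-max eigenvalues of the Laplacian converge, with no further assumption. This fails for every negative curvature bound.
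\end{itemize}
Gigli and Vincini proved (i) for $p=2$ and convergence in concentration, and obtained the convergence of eigenvalues from a uniform log-Sobolev inequality. Our main tool is a dimension-free estimate for transport plans of bounded range, derived from quadratic partial transport. It also shows that weak gradients on a $\CD(K,\infty)$ probability space do not depend on the exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature allows one to pass to the limit in first order quantities, such as Dirichlet energies, although the spaces converge only at order zero. Cheeger and Colding \cite{CC} established this for manifolds of bounded dimension. For the $\CD(K,\infty)$ spaces of Lott--Villani and Sturm \cite{LV,St}, under measured Gromov--Hausdorff convergence and its variants, the stability of the heat flow was proved in \cite{Gi} and the Mosco convergence of the Cheeger energy in \cite{GMS}.

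For sequences of unbounded dimension Gromov \cite[Chapter $3\frac12$]{Gr} introduced the weaker convergence in concentration. It preserves the $\CD(K,\infty)$ condition \cite{FS} and the $\RCD(K,\infty)$ condition \cite{OY}. Our starting point is the following result, where n.m.m.s.\ stands for a metric measure space of total mass one.

\begin{thm}[Gigli--Vincini \cite{GV}]\label{t:GV}
Let $\X_n$ be $\CD(K,\infty)$ n.m.m.s.\ converging in concentration to $\X$. Then the slope of the entropy $\Gamma$-converges along equi-integrable sequences, the $2$-Cheeger energies Mosco-converge, and the heat flows converge. If the spaces are $\RCD(K,\infty)$ and satisfy a uniform log-Sobolev inequality, the eigenvalues of the Laplacian converge.
\end{thm}

We address three restrictions in this statement.

The first is the convergence. The concentration topology is not compact: the spheres $S^n(\sqrt n)$ have no convergent subsequence. Gromov compactified it by the space of \emph{pyramids} with their weak convergence, see \cite{Sh}. Pyramids were recently given a geometric form.

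\begin{thm}[Gigli--Suzuki--Vincini \cite{GSV}]\label{t:GSV}
Every pyramid is represented by an extended metric measure space, in general not uniquely. The $\Gamma$--$\lims$ inequality for the $2$-Cheeger energy holds under weak convergence of pyramids.
\end{thm}

The behaviour of curvature bounds under this convergence is raised as a question in \cite{GSV}. Stability of the curvature bound and of the Cheeger energy is known for sequences with additional structure: inverse systems (Suzuki--Yokota \cite{SY}) and metric measure foliations with converging quotients (Kazukawa \cite{Ka}).

The second restriction is $p=2$. For other exponents we know of no result for general $\CD(K,\infty)$ spaces, even under measured Gromov--Hausdorff convergence. Ambrosio and Honda \cite{AH} assume the $\RCD$ condition. Nobili, Renzi and Vitillaro \cite{NRV} treat essentially non-branching $\CD(K,N)$ spaces with $N<\infty$. Their infinite dimensional statement needs further assumptions, which in finite dimension follow from the independence of the $\CD$ condition of the transport exponent \cite{ACCMS}. The third restriction is the log-Sobolev inequality.

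Our main result removes the first two. The notions used here are defined in Sections \ref{s:prel} and \ref{s:conv}. The energy $\ch_1$ is the total variation.

\begin{thm}\label{t:main}
Every pyramid $\cP$ is represented by an extended space $\X$ with the following property. Let $K\in\R$ and let $\X_n$ be any sequence of $\CD(K,\infty)$ n.m.m.s.\ converging weakly to $\cP$. Then there are $1$-Lipschitz maps $\Phi_n:\X_n\to\X$ with $(\Phi_n)_\#\mm_n\weakto\mm$ such that, for every $p\in[1,\infty)$:
\begin{itemize}
\item[i)] if $f_n\weakto f$ weakly in $L^1$, then $\ch_p(f)\le\limi_n\ch_p(f_n)$;
\item[ii)] if $s\in[1,\infty)$ and $f\in L^s(\mm)$, there are $f_n\to f$ strongly in $L^s$ with $\ch_p(f_n)\to\ch_p(f)$;
\item[iii)] the $L^2$-gradient flows of $\ch_p$ converge strongly whenever the initial data do.
\end{itemize}
Moreover $\X$ satisfies $\CD(K,\infty)$, and its energy $\ch_2$ is quadratic if the $\X_n$ are $\RCD(K,\infty)$. If $\X_n$ converges in concentration, then $\X$ can be taken to be the concentration limit, with the notions of convergence of \cite{GV}.
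\end{thm}

The space $\X$ depends only on $\cP$, and the whole sequence converges. By compactness, the theorem applies to a subsequence of \emph{every} sequence of $\CD(K,\infty)$ n.m.m.s. An arbitrary representative of $\cP$ would not do (Remark \ref{r:rep}). As for the third restriction, we find exactly the curvature bounds for which it can be dropped.

\begin{thm}\label{t:eig}
In Theorem \ref{t:main}, assume that the $\X_n$ are $\RCD(0,\infty)$. Then the min-max eigenvalues satisfy $\lambda_k(\X_n)\to\lambda_k(\X)$ for every $k\ge1$. For every $K<0$ this is false for $\RCD(K,\infty)$ spaces, even under convergence in concentration.
\end{thm}

Section \ref{s:prel} collects preliminaries. In Section \ref{s:conv} we single out the property of a sequence that the proofs use, which we call submetric convergence. It asks that \emph{weak} limits of $1$-Lipschitz functions be $1$-Lipschitz, whereas convergence in concentration provides strong limits.

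In Section \ref{s:limits} we construct $\X$ by a Baire category argument. We then show that a certain nonlocal bound on the oscillation of a function, a ``sandwich'', passes to submetric limits. Section \ref{s:limsup} contains the $\Gamma$--$\lims$ inequality, which needs no curvature assumption.

Section \ref{s:stab} produces sandwiches from the curvature bound. They are dual to the estimate
\[
\int(f(x)-f(y))^+\d\pi\le e^{3K^-r^2/8}\,r\,\ch_1(f)
\]
for plans $\pi$ concentrated on $\{\sfd\le r\}$ with marginals at most $\mm$. This is a statement about $W_\infty$, while the $\CD$ condition concerns $W_2$. To connect them, we cut $f$ into thin layers and, for each layer, replace $\pi$ by a partial transport plan maximizing $\int(3r^2-\sfd^2)$. This plan is $W_2$-optimal and has bounded range. The inequality $\ell(3r^2-\ell^2)\le2r^3$ shows that no constant is lost.

Section \ref{s:app} contains the independence of weak gradients of the exponent and the proof of Theorem \ref{t:eig}. Throughout, we treat only probability measures, whereas \cite{GMS,NRV} allow infinite ones in the limit. Our spectral result concerns only the linear Laplacian.

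\section{Preliminaries}\label{s:prel}

\subsection{Notation and standard tools}

A n.m.m.s.\ $(\X,\sfd,\mm)$ is a complete separable metric space with a Borel probability measure. We write $A^r=\{\sfd(\cdot,A)\le r\}$, $T_M(z)=(-M)\vee z\wedge M$ and $[f](x,y)=(f(x)-f(y))^+$. A \emph{subplan} of $(\mu,\nu)$ is a measure on $\X^2$ with marginals at most $\mu$ and $\nu$. It has \emph{range} $r$ if it is concentrated on $\{\sfd\le r\}$.

Let $\ent(\rho\mm)=\int\rho\log\rho\d\mm$. The space is $\CD(K,\infty)$ if any two probability measures with finite entropy and second moment are joined by a $W_2$-geodesic along which
\begin{equation}\label{e:CD}
\ent(\mu_t)\le(1-t)\ent(\mu_0)+t\,\ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).
\end{equation}
By scaling, the same holds for measures of any common finite mass, $W_2^2$ being the optimal quadratic cost. We use three standard facts.
\begin{itemize}
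\item[(K)] If $\mu$ is finite and $c$ is bounded and upper semicontinuous, the supremum of $\int c\d\pi$ over couplings of $\mu$ with itself equals the infimum of $\int(\alpha+\beta)\d\mu$ over $\alpha,\beta\in C_b(\X)$ with $\alpha(x)+\beta(y)\ge c(x,y)$ \cite[Theorem 5.10]{Vi}.
\item[(S)] If $\mu,\nu$ are finite and $\mu(A)\le\nu(A^r)+\eta$ for all compact $A$, there is a subplan of $(\mu,\nu)$ with range $r$ and mass at least $\mu(\X)-\eta$ \cite{Str,Ke}.
\item[(G)] Every $W_2$-geodesic is of the form $(e_t)_\#\Pi$, where $e_t(\gamma)=\gamma_t$, $\Pi$ is a measure on constant speed geodesics, and $(e_0,e_1)_\#\Pi$ is optimal \cite{Li}.
\end{itemize}

\subsection{Extended spaces and Cheeger energies}

Let $\Q=\prod_{j\ge1}[-j,j]$, with the compact product topology and the lower semicontinuous distance $\sfd(x,y)=\sup_j|x_j-y_j|\in[0,\infty]$. An \emph{extended space} is a triple $\X=(\Q,\sfd,\mm)$ with $\mm\in\pr(\Q)$. It is a Polish extended measure space in the sense of \cite{AGS14}. It satisfies $\CD(K,\infty)$ if \eqref{e:CD} holds along some geodesic whenever $\mu_0,\mu_1$ have finite entropy and finite distance.

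A \emph{cylinder function} is a function of finitely many coordinates that is Lipschitz for the sup norm. Its asymptotic Lipschitz constant $\lip h$, computed in those variables, is upper semicontinuous. We fix a countable set $\cD$ of cylinder functions dense in $C(\Q)$.

Let $\cA(\X)$ denote the cylinder functions if $\X$ is extended, and the bounded Lipschitz functions if $\X$ is a n.m.m.s. For $p\in[1,\infty)$ and $f\in L^1(\mm)$ put
\[
\ch_p(f)=\inf\Big\{\limi_i\frac1p\int(\lip h_i)^p\d\mm:\ h_i\in\cA(\X),\ h_i\to f\text{ in }L^1\Big\}.
\]
On a n.m.m.s.\ these are the usual Cheeger energies \cite{AGS13} and the total variation \cite{ADM,DM}. An $\RCD(K,\infty)$ space is a $\CD(K,\infty)$ space on which $\ch_2$ is quadratic.

Let $\cR_p(\X)$ be the closure in $L^1\times L^p$ of $\{(h,G):h\in\cA(\X),\ G\ge\lip h\}$. It is a convex cone contained in $\cR_1(\X)$. For $p>1$, Mazur's lemma gives $p\,\ch_p(f)=\min\{\|G\|_p^p:(f,G)\in\cR_p\}$, and the minimizer is denoted by $|Df|_p$. Composing $f$ with a $1$-Lipschitz function preserves membership in $\cR_p$ and does not increase $\ch_p$. If $\varphi\in C^1$ has bounded derivative and $(f,G)\in\cR_p$, then $(\varphi(f),|\varphi'(f)|G)\in\cR_p$. On a n.m.m.s.\ we also use the pointwise minimality, locality and chain rule of $|Df|_p$.

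Every n.m.m.s.\ embeds in $\Q$. Let $\iota=(\varphi_j)_j$ list the functions $\sfd(\cdot,z)\wedge k$, for $k\in\N$ and $z$ in a countable dense set, with zeros inserted so that $|\varphi_j|\le j$. Then $\iota$ is an isometry and a homeomorphism onto a Borel set. Lemma \ref{l:consistent} shows that it does not change the energies.

\subsection{Pyramids}

We need pyramids only through their measurements. For a n.m.m.s.\ or an extended space $\X$, let $\cM(\X;N,R)\subset\pr([-R,R]^N)$ be the closure of the set of laws of maps $\X\to[-R,R]^N$ whose components are $1$-Lipschitz elements of $\cA(\X)$.

A pyramid $\cP$ has compact sets $\cM(\cP;N,R)$ attached to it. A sequence of n.m.m.s.\ $\X_n$ converges weakly to $\cP$ if and only if $\cM(\X_n;N,R)\to\cM(\cP;N,R)$ in the Hausdorff sense for all $N,R$ \cite[Lemma 3.6]{OS}. Every pyramid is such a limit, and every sequence has a weakly convergent subsequence. Convergence in concentration to $\X$ is weak convergence to the pyramid of $\X$, see \cite{Sh}. We say that $\X$ \emph{represents} $\cP$ if they have the same measurements.

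\section{Convergence of functions and spaces}\label{s:conv}

\subsection{Convergence of functions}

Let $\X$ be an extended space. \emph{Projections} from $\X_n$ to $\X$ are maps $\Phi_n:\X_n\to\Q$ whose coordinates are $1$-Lipschitz elements of $\cA(\X_n)$ and such that $(\Phi_n)_\#\mm_n\weakto\mm$. Fix projections and $p\in[1,\infty)$. In the spirit of \cite[Section 3]{GV}, we say that:
\begin{itemize}
\item $f_n\weakto f$ in $L^p$ if $\sup_n\|f_n\|_p<\infty$ and $\int f_n\,\xi\circ\Phi_n\d\mm_n\to\int f\xi\d\mm$ for all $\xi\in C(\Q)$. For $p=1$ we also require equi-integrability, that is, $\sup_n\|f_n-T_Mf_n\|_1\to0$ as $M\to\infty$.
\item $f_n\to f$ in $L^p$ if for every $\eps>0$ there is $\xi\in C(\Q)$ with $\|f-\xi\|_p<\eps$ and $\lims_n\|f_n-\xi\circ\Phi_n\|_p<\eps$.
\end{itemize}
The usual properties follow from the density of $C(\Q)$ in $L^p(\mm)$. Bounded sequences (equi-integrable if $p=1$) have weakly convergent subsequences, and norms are weakly lower semicontinuous. Every $f\in L^p$ is a strong limit of functions satisfying the same constant bounds as $f$. Strong convergence implies convergence of norms, and is preserved by sums and by composition with Lipschitz functions. The pairing of a strongly and a weakly convergent sequence with conjugate exponents converges. In $L^2$, weak convergence and convergence of norms imply strong convergence. For uniformly bounded sequences the exponent is irrelevant.

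\subsection{Submetric convergence}

\begin{deff}
A sequence of n.m.m.s.\ $\X_n$ converges \emph{submetrically} to $\X$ along projections $\Phi_n$ if the following holds. Whenever $f_n:\X_n\to\R$ are uniformly bounded and $1$-Lipschitz, every weak limit of a subsequence is $1$-Lipschitz on a set of full $\mm$-measure.
\end{deff}

If $\X_n\to\X$ in concentration, then by \cite{FS} there are Borel maps $p_n:\X_n\to\X$ such that $(p_n)_\#\mm_n\weakto\mm$ and the Hausdorff distance, for convergence in measure, between ${\rm Lip}_1(\X_n)$ and $p_n^*{\rm Lip}_1(\X)$ tends to zero. These are the maps used in \cite{GV}.

\begin{prop}\label{p:conc}
In this situation $\X_n$ converges submetrically to $\X\subset\Q$, along projections that induce the same convergence of functions as the $p_n$. Moreover, every uniformly bounded sequence of $1$-Lipschitz functions has a strongly convergent subsequence.
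\end{prop}

\begin{proof}
Choose $1$-Lipschitz functions $\Phi_{n,j}:\X_n\to[-j,j]$ with $\Phi_{n,j}-\varphi_j\circ p_n\to0$ in measure. Then $\xi\circ\Phi_n-\xi\circ\iota\circ p_n\to0$ in measure for all $\xi\in C(\Q)$, so the $\Phi_n$ are projections. If $g\in C_b(\X)$, approximating $g$ in $L^1(\mm)$ by functions $\xi\circ\iota$ shows that $g\circ p_n\to g$ strongly. Hence testing with $g\circ p_n$ or with $\xi\circ\Phi_n$ gives the same notions of convergence.

If $f_n$ is uniformly bounded and $1$-Lipschitz, then $f_n-g_n\circ p_n\to0$ in measure for some uniformly bounded $g_n\in{\rm Lip}_1(\X)$. A subsequence of $g_n$ converges uniformly on compact sets to a $1$-Lipschitz $g$. By tightness $f_n-g\circ p_n\to0$ in measure along it, so $f_n\to g$ strongly.
\end{proof}

\section{Construction of limits}\label{s:limits}

No curvature assumption is made in this section.

\subsection{A limit space for each pyramid}

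\begin{lm}\label{l:hull}
Let $\mm\in\pr(\Q)$, $R>0$ and $f\in L^2(\mm)$. If $\int f\xi\d\mm\le\sup_j\int T_R(x_j)\xi\d\mm$ for all $\xi\in\cD$, then $f$ is $1$-Lipschitz on a set of full measure.
\end{lm}

\begin{proof}
The inequality extends to all $\xi\in L^2$. By the Hahn--Banach theorem, $f$ lies in the closed convex hull of the functions $T_R(x_j)$. It is therefore an a.e.\ limit of $1$-Lipschitz functions.
\end{proof}

The next result strengthens the representation in Theorem \ref{t:GSV}. The idea is borrowed from the construction of existentially closed structures in model theory.

\begin{thm}\label{t:generic}
Every pyramid $\cP$ is represented by an extended space $\X$ with the following property. If $\X_n$ converges weakly to $\cP$, then projections from $\X_n$ to $\X$ exist, and along any of them the convergence is submetric.
\end{thm}

\begin{proof}
Call a probability measure on a countable product of compact intervals \emph{admissible} if each finite dimensional marginal lies in some $\cM(\cP;N,R)$. Let $\X_n$ be any sequence converging to $\cP$. By a diagonal argument, an admissible measure is the limit of laws of $1$-Lipschitz maps defined on $\X_n$. Conversely, every subsequential limit of such laws is admissible.

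It follows that admissibility is preserved by weak limits and by maps whose components are $1$-Lipschitz functions of finitely many coordinates. Placing two sequences of maps side by side, we also see that two admissible measures have an admissible coupling. In particular, the set $\Sigma\subset\pr(\Q)$ of admissible measures is nonempty and compact.

For $\xi\in\cD$, $R\in\N$ and $\mm\in\Sigma$ put
\[
S(\mm)=\max_\nu\int y\,\xi(x)\d\nu(x,y),\qquad s(\mm)=\sup_j\int T_R(x_j)\xi\d\mm,
\]
where $\nu$ ranges over the admissible measures on $\Q\times[-R,R]$ with first marginal $\mm$. The function $S$ is upper semicontinuous and $s$ is lower semicontinuous, so $\{S-s<\eps\}$ is open in $\Sigma$. We claim that it is dense.

Let $O\subset\Sigma$ be open and nonempty. After shrinking $O$, we may assume that membership in $O$ depends only on the law of the first $N$ coordinates, and that $\xi$ depends only on these. Pick $\mm\in O$ with $S(\mm)>\sup_OS-\eps$, an optimal $\nu$, and $j>N\vee R$. Let $\mm'$ be the law under $\nu$ of the point $x$ with $x_j$ replaced by $y$. Then $\mm'\in O$ and $s(\mm')\ge S(\mm)>S(\mm')-\eps$. This proves the claim.

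Next let $\sigma\in\cM(\cP;N,R)$. Consider the $\mm\in\Sigma$ for which some vector $(T_R(x_{j_1}),\dots,T_R(x_{j_N}))$ has law at Prokhorov distance less than $\eps$ from $\sigma$. They form an open set. It is dense, because we can couple any $\mm$ admissibly with $\sigma$ and write the new variables in far coordinates.

By Baire's theorem, some $\mm\in\Sigma$ lies in all these sets, for all $\xi\in\cD$, $N,R,1/\eps\in\N$ and $\sigma$ in countable dense sets. Then $\X=(\Q,\sfd,\mm)$ represents $\cP$, and $S(\mm)\le s(\mm)$ for all $\xi,R$.

Projections exist because $\mm$ is admissible. Let $\Phi_n$ be any projections, and let $f_n$ be $1$-Lipschitz with $|f_n|\le R$ and $f_n\weakto f$ along a subsequence. A limit point $\nu$ of the laws of $(\Phi_n,f_n)$ along this subsequence is admissible. Hence $\int f\xi\d\mm=\int y\,\xi\d\nu\le S(\mm)\le s(\mm)$, and Lemma \ref{l:hull} applies.
\end{proof}

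For eigenvalues we also need limits adapted to given functions.

\begin{lm}\label{l:capture}
Let $\X_n$ be n.m.m.s. Suppose we are given countably many sequences $\psi^i_n:\X_n\to\R$, each uniformly bounded and uniformly Lipschitz in $n$. Then a subsequence of $\X_n$ converges submetrically to an extended space $\X'$, in such a way that each $(\psi^i_n)_n$ converges strongly. If $\X_n$ converges weakly to $\cP$, then $\cM(\X';N,R)\subset\cM(\cP;N,R)$.
\end{lm}

\begin{proof}
Rescale so that the $\psi^i_n$ are $1$-Lipschitz. Enumerate the indices $i$ and the pairs $(\xi,R)\in\cD\times\N$ in a single list. Assign to the items increasing coordinates $j$, independent of $n$, and set all other coordinates of $\Phi_n$ to zero.

For the item $i$, take $j\ge\sup_n\|\psi_n^i\|_\infty$ and $\Phi_{n,j}=\psi^i_n$. For the item $(\xi,R)$, take $j\ge R$ beyond the coordinates on which $\xi$ depends. Let $\Phi_{n,j}$ maximize $\int\psi\,\xi\circ\Phi_n\d\mm_n$, up to an error $1/n$, among $1$-Lipschitz $\psi$ with $|\psi|\le R$.

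Along a subsequence, $(\Phi_n)_\#\mm_n$ converges to some $\mm'$, and each $\psi^i_n$ converges strongly to a coordinate function. Weak limits of $1$-Lipschitz functions bounded by $R$ satisfy the hypothesis of Lemma \ref{l:hull}. The last assertion holds because $\mm'$ is admissible.
\end{proof}

\subsection{A ``sandwich'' procedure}

\begin{deff}
On a n.m.m.s., an \emph{$r$-sandwich} is a pair of Borel functions $g,u:\X\to[0,1]$ with $g(x)\le u(y)$ whenever $\sfd(x,y)\le r$. For Borel $f:\X\to[0,1]$ and $0\le w\in L^1(\mm)$, put
\[
N_r(f,w)=\inf\Big\{\int(u-g)w\d\mm:\ (g,u)\text{ is an $r$-sandwich},\ g\le f\le u\Big\}.
\]
\end{deff}

\begin{lm}\label{l:dual}
$N_r(f,w)$ is at most the supremum of $\int[f]\d\pi$ over the subplans $\pi$ of $(w\mm,w\mm)$ with range $r$.
\end{lm}

\begin{proof}
Both quantities are continuous in $f$ for the norm of $L^1(w\mm)$. For $N_r$, note that a sandwich $(g,u)$ around $f'$ gives the sandwich $(g\wedge f,u\vee f)$ around $f$. So we may assume that $f$ is continuous, and apply (K) to $c=[f]\one_{\{\sfd\le r\}}$. Since $c\ge0$, after adding and subtracting a constant we may take $\alpha,\beta\ge0$. Then $g=(f-\alpha)^+$ and $u=(f+\beta)\wedge1$ form a sandwich around $f$ with $u-g\le\alpha+\beta$.
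\end{proof}

The next lemma takes the place of the transverse transport lemma of \cite{GV}.

\begin{lm}\label{l:transfer}
Let $\X_n\to\X$ submetrically, and let $(g_n,u_n)$ be $r$-sandwiches with $g_n\weakto g$ and $u_n\weakto u$. Then there is a Borel set $\Q_0$ of full measure such that
\begin{equation}\label{e:sand}
g(x)\le u(y)\qquad\text{for all }x,y\in\Q_0\text{ with }\sfd(x,y)<r.
\end{equation}
\end{lm}

\begin{proof}
Fix $j$, a sign, and rationals $a,b$ with $D:=a-b\in(0,r)$. Put $U=\{\pm x_j>a\}$, $V=\{\pm x_j<b\}$ and $\theta=r-D$. If $\Phi_n(x)\in U$ and $\Phi_n(y)\in V$, then
\[
D+\theta\big(g_n(x)-u_n(y)\big)\le\sfd_n(x,y).
\]
Indeed $\sfd_n(x,y)\ge D$. The left side is at most $D$ if $\sfd_n(x,y)\le r$, and it is always at most $r$. Therefore the $1$-Lipschitz function
\[
F_n=r\wedge\inf_{y\in\Phi_n^{-1}(V)}\big(\theta u_n(y)+\sfd_n(\cdot,y)\big)
\]
satisfies $F_n\ge D+\theta g_n$ on $\Phi_n^{-1}(U)$ and $F_n\le\theta u_n$ on $\Phi_n^{-1}(V)$.

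Since $U,V$ are open, a weak limit point $F$ satisfies $F\ge D+\theta g$ a.e.\ on $U$ and $F\le\theta u$ a.e.\ on $V$. It is $1$-Lipschitz outside a null set. So, for $x\in U$ and $y\in V$ outside a null set,
\[
(r-D)\big(g(x)-u(y)\big)\le\sfd(x,y)-D.
\]
Remove these countably many null sets, and the null set $\{g>u\}$. If $0<\sfd(x,y)<r$, we can choose the data so that $x\in U$, $y\in V$ and $D$ is arbitrarily close to $\sfd(x,y)$. This gives \eqref{e:sand}.
\end{proof}

\begin{lm}\label{l:cyl}
Let $g,u:\Q\to[0,1]$ be Borel and satisfy \eqref{e:sand}. Then there are cylinder functions $h_i:\Q\to[0,1]$ with $\lip h_i\le2/r$ such that
\[
(g-h_i)^+,\qquad(h_i-u)^+,\qquad\Big(\lip h_i-\frac{u-g}r\Big)^+
\]
tend to zero in measure.
\end{lm}

\begin{proof}
Let $0<\eps<r/6$. Choose a compact $C\subset\Q_0$ with $\mm(C)>1-\eps$ on which $g,u$ are continuous, and put $\sfd_N(x,y)=\max_{j\le N}|x_j-y_j|$. The compact sets
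\[
\{(x,y)\in C^2:\ \sfd_N(x,y)\le r-\eps,\ g(x)\ge u(y)+\eps\}
\]
decrease to the empty set, so one of them is empty. For that $N$ define, with $\sup\emptyset=0$,
\[
g_s(z)=\sup\{g(x):x\in C,\ \sfd_N(x,z)<s\},\qquad h=\frac1{r-3\eps}\int_\eps^{r-2\eps}g_s\d s.
\]
Then $g\le h\le u+\eps$ on $C$. If $\sfd_N(z',z'')=\delta$, then $g_s(z')\le g_{s+\delta}(z'')$, and so
\[
h(z')-h(z'')\le\frac1{r-3\eps}\int_0^\delta\big(g_{r-2\eps+s}-g_{\eps+s}\big)(z'')\d s.
\]
Thus $h$ is a cylinder function with Lipschitz constant at most $2/r$. If $z',z''$ are within $\sfd_N$-distance $\eps/3$ of a point $z\in C$, the integrand is at most $u(z)+\eps-g(z)$. Hence $\lip h\le(u-g+\eps)/(r-3\eps)$ on $C$. Let $\eps\downarrow0$.
\end{proof}

\section{\texorpdfstring{$\Gamma$--$\lims$}{Gamma-limsup} inequality for all exponents}\label{s:limsup}

\begin{lm}\label{l:consistent}
A n.m.m.s.\ and its image in $\Q$ have the same cones $\cR_p$ and the same energies $\ch_p$, for all $p\in[1,\infty)$.
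\end{lm}

\begin{proof}
A cylinder function restricts to a bounded Lipschitz function, and $\lip$ does not increase. Conversely, let $f:\X\to[0,1]$ be Lipschitz. Apply Lemma \ref{l:cyl} with $\Q_0=\iota(\X)$, $g=f$ and $u(y)=\sup_{B_r(y)}f$. As $r\downarrow0$ we have $u\to f$ uniformly, while $(u-f)/r$ is bounded by the Lipschitz constant of $f$ on $B_r(y)$, which decreases to $\lip f(y)$. So $(f,\lip f)$ belongs to the cone $\cR_p$ of the extended space.
\end{proof}

For $p=2$ the next result is in \cite{GV,GSV}.

\begin{prop}\label{p:limsup}
Let $\X_n$ be n.m.m.s.\ or extended spaces, with projections to $\X$. For $p,s\in[1,\infty)$ and $f\in L^s(\mm)$, there are $f_n\to f$ in $L^s$ with $\lims_n\ch_p(f_n)\le\ch_p(f)$.
\end{prop}

\begin{proof}
If $h$ is a cylinder function, then $h\circ\Phi_n\to h$ and $\lip(h\circ\Phi_n)\le(\lip h)\circ\Phi_n$. By upper semicontinuity,
\[
\lims_n\ch_p(h\circ\Phi_n)\le\frac1p\int(\lip h)^p\d\mm.
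\]
By truncation, the approximation in the definition of $\ch_p(f)$ can be taken in $L^s$. A diagonal argument concludes.
\end{proof}

\section{Stability of the heat flow under a lower Ricci bound}\label{s:stab}

\subsection{Transport estimates on CD spaces}

In this subsection $\X$ is a $\CD(K,\infty)$ n.m.m.s., $\kappa=\max\{-K,0\}$ and $c_r=e^{3\kappa r^2/8}$.

The first lemma is a variant of a theorem of Rajala \cite{Ra}, and the idea of lowering the excess mass by exchanging part of the transport is his. We give a proof because we need the range of the transport, rather than the diameter of the supports, in the constant, and because $\X$ need not be locally compact.

\begin{lm}\label{l:interp}
Let $\mu_0\le M_0\mm$ and $\mu_1\le M_1\mm$ have equal mass and finite second moment. If $K<0$, assume that every optimal plan between them has range $R$. Then they are joined by a $W_2$-geodesic with
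\[
\mu_t\le M_0^{1-t}M_1^t\,e^{\kappa R^2t(1-t)/2}\,\mm,
\]
where the exponential is $1$ if $K\ge0$.
\end{lm}

\begin{proof}
It suffices to find a midpoint with density at most $M=\sqrt{M_0M_1}\,e^{\kappa R^2/8}$. Indeed, if $K<0$, gluing shows that every optimal plan between an endpoint and a midpoint has range $R/2$. So we can iterate on dyadic times, which gives the stated bound, and extend by completeness.

Let $\mathcal C\subset L^1(\mm)$ be the set of densities of absolutely continuous midpoints. It is nonempty by \eqref{e:CD}, and convex because $W_2^2$ is convex. It has an exchange property: if $u\in\mathcal C$ and $0\le\bar u\le u$, there is $u'\ge0$ with
\begin{equation}\label{e:exchange}
u-\bar u+u'\in\mathcal C,\qquad\int u'\d\mm=\int\bar u\d\mm,\qquad\int u'\log(u'/M)\d\mm\le0.
\end{equation}
To see this, glue optimal plans from $\mu_0$ to $u\mm$ and from $u\mm$ to $\mu_1$, and weight the result by $\bar u/u$ at the middle point. The endpoints of this part are optimally coupled measures bounded by $M_0\mm$ and $M_1\mm$. Take for $u'\mm$ a midpoint of them satisfying \eqref{e:CD}.

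Let $\delta=\inf_{\mathcal C}\int(u-M)^+\d\mm$ and suppose $\delta>0$. This is the $L^1$-distance between the convex sets $\mathcal C$ and $\{v\le M\}$. By separation there is $g:\X\to[0,1]$ with $\int g(u-M)\d\mm\ge\delta$ for all $u\in\mathcal C$. Given $\eta>0$, take $u\in\mathcal C$ with $\int(u-M)^+\d\mm\le\delta+\eta$. Then $u$ minimizes $\int gu\d\mm$ over $\mathcal C$ up to $\eta$, and
\begin{equation}\label{e:slack}
\int(1-g)(u-M)^++g(u-M)^-\d\mm\le\eta.
\end{equation}
For $\lambda\ge1$ put $\theta=(1-\lambda(1-g))^+$, so that $\theta\le g$. Apply \eqref{e:exchange} with $\bar u=u\one_{\{\theta>0\}}$. Almost minimality gives $\int gu'\d\mm\ge\int g\bar u\d\mm-\eta$. Using $(1+s)u'\le u'\log(u'/M)+Me^s$, we obtain
\[
\int\theta u\d\mm\le\int(1-\lambda(1-g))u'\d\mm+\lambda\eta\le M\int e^{-\lambda(1-g)}\d\mm+\lambda\eta.
\]
On the other hand, \eqref{e:slack} gives $\int\theta(u-M)\d\mm\ge\delta-\lambda\eta$. Letting $\eta\downarrow0$,
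\[
\delta\le M\int\big(e^{-\lambda(1-g)}-\theta\big)\d\mm.
\]
The integrand is bounded and tends to zero pointwise as $\lambda\to\infty$, a contradiction.

So $\delta=0$. A minimizing sequence then has a weak $L^1$ limit point bounded by $M$, which is a midpoint by lower semicontinuity of $W_2$.
\end{proof}

The next lemma uses optimal partial transport in the penalized form of Caffarelli and McCann \cite{CM}. We write $\ell=\ell(\gamma)$ for the length of a geodesic.

\begin{lm}\label{l:flow}
Let $A,B$ be compact, and let $\pi$ be a subplan of $(\mm|_A,\mm|_B)$ with range $r$ and mass $a$. Then there is a finite measure $\Pi$ on geodesics from $A$ to $B$ of length at most $\sqrt3\,r$ such that
\[
(e_t)_\#\Pi\le c_r\mm\quad\text{for all }t\in[0,1],\qquad\int(3r^2-\ell^2)\d\Pi\ge2r^2a.
\]
\end{lm}

\begin{proof}
Maximize $J(\sigma)=\int(3r^2-\sfd^2)\d\sigma$ over the compact set of subplans of $(\mm|_A,\mm|_B)$. The maximum is at least $J(\pi)\ge2r^2a$. Let $\mu_0,\mu_1$ be the marginals of a maximizer. Every optimal plan between them is again a maximizer. It has range $\sqrt3\,r$, since otherwise discarding the longer pairs would increase $J$. Apply Lemma \ref{l:interp} and (G).
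\end{proof}

\begin{prop}[Plans of bounded range]\label{p:key}
Let $(f,G)\in\cR_1(\X)$. Let $\pi$ be a subplan of $(\mm,\mm)$ with range $r$, whose first marginal is concentrated on a Borel set $U$. Then
\begin{align}
\int[f]\d\pi&\le c_r\,r\int_{U^{2r}}G\d\mm,\label{e:L1}\\
\int[f]^p\d\pi&\le c_r(4r)^p\int G^p\d\mm\qquad\text{for }1<p<\infty.\label{e:Lp}
\end{align}
\end{prop}

\begin{proof}
We show that, for $\lambda\ge0$ and $\delta>2\lambda r$,
\begin{equation}\label{e:layer}
(\delta-2\lambda r)\int([f]-\delta)^+\d\pi\le c_r\,r\,\delta\int_{U^{2r}}(G-\lambda)^+\d\mm.
\end{equation}
Both sides are continuous in $(f,G)\in L^1\times L^1$, so we may assume that $f$ is Lipschitz and $G=\lip f$. For $s\in\R$ put
\[
a(s)=\pi\{f(x)\ge s+\delta,\ f(y)\le s\},\qquad H_s=(G-\lambda)^+\one_{\{s<f<s+\delta\}\cap U^{2r}}.
\]
Take compact sets $A\subset U\cap\{f\ge s+\delta\}$ and $B\subset\{f\le s\}$, and apply Lemma \ref{l:flow} to $\pi|_{A\times B}$. Each geodesic of $\Pi$ stays in $U^{2r}$ and crosses the layer $\{s<f<s+\delta\}$. Since $|(f\circ\gamma)'|\le\ell\,G(\gamma_t)$ and $\ell\le2r$,
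\[
\delta-2\lambda r\le\ell\int_0^1H_s(\gamma_t)\d t.
\]
Multiply by $3r^2-\ell^2\ge0$ and integrate with respect to $\Pi$. As $\ell(3r^2-\ell^2)\le2r^3$, we find
\[
(\delta-2\lambda r)\,2r^2\,\pi(A\times B)\le2r^3c_r\int H_s\d\mm.
\]
By inner regularity, $\pi(A\times B)$ can be replaced by $a(s)$. Integrating in $s$ gives \eqref{e:layer}.

Taking $\lambda=0$ and $\delta\downarrow0$ yields \eqref{e:L1}. Taking $\delta=4\lambda r$ yields
\[
\int([f]/r-4\lambda)^+\d\pi\le2c_r\int(G-\lambda)^+\d\mm.
\]
Multiply by $\lambda^{p-2}$ and integrate over $\lambda>0$ to obtain \eqref{e:Lp}.
\end{proof}

We now combine the two estimates. The first has the sharp constant and handles Lipschitz weights. The second controls the error made in approximating a general weight.

\begin{cor}\label{c:weight}
Let $f:\X\to[0,1]$ be Borel. Then
\begin{equation}\label{e:NBV}
N_r(f,1)\le c_r\,r\,\ch_1(f).
\end{equation}
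Moreover, let $p,q\in(1,\infty)$ be conjugate and let $(f,G)\in\cR_1(\X)$ with $G\in L^p$. Let $w\in L^q$ be positive, let $w'\ge0$ be bounded and $L$-Lipschitz, and let $L,T>0$. Then
\begin{equation}\label{e:Nw}
\frac{N_r(f,w)}{c_r\,r}\le\int(w'+3Lr)G\d\mm+4\|G\|_p\Big(2T^{q-1}\|w-w'\|_1+2^{q+1}\|(w-T/2)^+\|_q^q\Big)^{1/q}.
\end{equation}
\end{cor}

\begin{proof}
The first bound follows from Lemma \ref{l:dual} and from \eqref{e:L1} applied to Lipschitz approximations of $f$. For the second, let $\pi$ be a subplan of $(w\mm,w\mm)$ with range $r$. Put $\theta=1\wedge(w'/w)$ and $\chi(x,y)=1-\theta(x)\wedge\theta(y)$.

The measure $\pi'=(1-\chi)\pi$ is a subplan of $(w'\mm,w'\mm)$. The function $\Lambda(x)=w'(x)+Lr$ dominates both $w'(x)$ and $w'(y)$ on $\{\sfd\le r\}$. Hence $\pi_s=\one_{\{\Lambda(x)>s\}}\Lambda(x)^{-1}\pi'$ is a subplan of $(\mm,\mm)$, and $\pi'=\int_0^\infty\pi_s\d s$. Since $\{\Lambda>s\}^{2r}\subset\{w'+3Lr\ge s\}$, estimate \eqref{e:L1} gives
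\[
\int[f]\d\pi'\le c_r\,r\int(w'+3Lr)G\d\mm.
\]
For the remainder put $W=w(x)\vee w(y)$. Then $\pi/W$ is a subplan of $(\mm,\mm)$, so H\"older's inequality and \eqref{e:Lp} give
\[
\int[f]\chi\d\pi\le4c_r\,r\,\|G\|_p\Big(\int\chi^qW^{q-1}\d\pi\Big)^{1/q}.
\]
Finally,
\[
\int\chi\d\pi\le2\|w-w'\|_1,\qquad\int_{\{W>T\}}W^{q-1}\d\pi\le2\int_{\{w>T\}}w^q\d\mm\le2^{q+1}\|(w-T/2)^+\|_q^q.
\]
We conclude by Lemma \ref{l:dual}.
\end{proof}

\subsection{Stability properties}

In this subsection the $\X_n$ are $\CD(K,\infty)$ n.m.m.s.\ converging submetrically to $\X$.

\begin{thm}[$\Gamma$--$\limi$ inequality]\label{t:liminf}
Let $f_n\weakto f$ in $L^1$.
\begin{itemize}
\item[a)] If $1<p<\infty$, $(f_n,G_n)\in\cR_1(\X_n)$ and $G_n\weakto G$ in $L^p$, then $(f,G)\in\cR_p(\X)$.
\item[b)] $\ch_p(f)\le\limi_n\ch_p(f_n)$ for every $p\in[1,\infty)$.
\end{itemize}
\end{thm}

\begin{proof}
For $p>1$, (b) follows from (a) with $G_n=|Df_n|_p$. For $p=1$, we may assume that $\ch_1(f_n)$ has a finite limit. Along a subsequence, $T_Mf_n\weakto f^M$ for all $M\in\N$, and $f^M\to f$ in $L^1$ by equi-integrability. Since $\cR_p$ is closed and $\ch_1$ is lower semicontinuous, we may assume that the $f_n$ are uniformly bounded. After an affine change, $0\le f_n\le1$.

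Let $w_n\to w$ in $L^1$, with $w_n,w\ge\eps_0>0$, and suppose that
\[
E:=\lims_{r\downarrow0}\lims_n\frac{N_r(f_n,w_n)}r<\infty.
\]
We claim that there are cylinder functions $h_i:\Q\to[0,1]$ with
\begin{equation}\label{e:claim}
h_i\to f\text{ in }L^1,\qquad\lims_i\int w\,\lip h_i\d\mm\le E.
\end{equation}
Fix $r$, choose asymptotically optimal sandwiches for $N_r(f_n,w_n)$, and let $(g,u)$ be a weak limit point. Then $g\le f\le u$ a.e., and $\int(u-g)w\d\mm\le r(E+o(1))$ as $r\downarrow0$. By Lemmas \ref{l:transfer} and \ref{l:cyl} there is a cylinder function $h$ with
\[
\|h-f\|_1\le\int(u-g)\d\mm+r,\qquad\int w\,\lip h\d\mm\le\frac1r\int(u-g)w\d\mm+r.
\]
Since $w\ge\eps_0$, letting $r\downarrow0$ proves \eqref{e:claim}.

For $w_n=w=1$, estimate \eqref{e:NBV} gives $E\le\lim_n\ch_1(f_n)$. This proves (b) for $p=1$.

Suppose that (a) fails. Separating $(f,G)$ from the closed convex cone $\cR_p(\X)$, we find $\zeta\in L^\infty$ and $w\in L^q$ with
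\begin{equation}\label{e:HB}
\int\zeta f+wG\d\mm<0\le\int\zeta h+wH\d\mm\qquad\text{for all }(h,H)\in\cR_p(\X).
\end{equation}
Taking $h=0$ shows that $w\ge0$. Adding a small constant, we may assume $w\ge\eps_0>0$. Choose $w_n\ge\eps_0$ with $w_n\to w$ in $L^q$. For a cylinder function $w'\ge0$, apply \eqref{e:Nw} on $\X_n$ with the weights $w_n$ and $w'\circ\Phi_n$. Letting $n\to\infty$ and then $r\downarrow0$, we get
\[
E\le\int w'G\d\mm+4\sup_n\|G_n\|_p\Big(2T^{q-1}\|w-w'\|_1+2^{q+1}\|(w-T/2)^+\|_q^q\Big)^{1/q}.
\]
Let $w'\to w$ in $L^q$ and then $T\to\infty$. This gives $E\le\int wG\d\mm$. The pairs $(h_i,\lip h_i)$ from \eqref{e:claim} now contradict \eqref{e:HB}.
\end{proof}

On a $\CD(K,\infty)$ n.m.m.s., the Fisher information $I(\rho)=8\,\ch_2(\sqrt\rho)$ of a probability density is the squared slope of the entropy \cite[Theorem 9.3]{AGS14}. So the next statement extends the central inequality of \cite[Theorem 1.4]{GV}.

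\begin{cor}
If $0\le\rho_n\weakto\rho$ in $L^1$, then $I(\rho)\le\limi_nI(\rho_n)$.
\end{cor}

\begin{proof}
Assume that $I(\rho_n)\to I<\infty$. The pairs $\big(\rho_n\wedge M,\ 2\sqrt{\rho_n\wedge M}\,|D\sqrt{\rho_n}|_2\big)$ lie in $\cR_2(\X_n)$. By Theorem \ref{t:liminf}, a weak limit point $(\rho^M,G)$ lies in $\cR_2(\X)$. It satisfies $\int2\xi G-\xi^2\rho^M\d\mm\le I$ for all $\xi\in C(\Q)$. Hence
\[
I(\rho^M+\eps)\le\int\frac{G^2}{\rho^M+\eps}\d\mm\le I.
\]
Let $\eps\downarrow0$ and $M\to\infty$.
\end{proof}

The restriction of $\ch_p$ to $L^2$ is convex, lower semicontinuous and densely defined. Let $H^p_t$ be its gradient flow. The heat flow is the case $p=2$.

\begin{thm}[Convergence of the flows]\label{t:flow}
If $f_n\to f$ in $L^2$, then $H^p_tf_n\to H^p_tf$ in $L^2$ for all $t\ge0$ and $p\in[1,\infty)$.
\end{thm}

\begin{proof}
This is the standard consequence of Mosco convergence, as in \cite{GMS}. Let $J_\tau f_n$ minimize $\|\cdot-f_n\|_2^2/(2\tau)+\ch_p$. These minimizers are bounded in $L^2$. By Theorem \ref{t:liminf} and Proposition \ref{p:limsup}, they converge weakly to $J_\tau f$ and the minimal values converge. Both terms are lower semicontinuous, so both converge, and $J_\tau f_n\to J_\tau f$ strongly.

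By \cite[Chapter 4]{AGS08}, $\|H^p_tv-(J_{t/k})^kv\|_2^2\le(t/k)\,\ch_p(v)$. This proves the claim when $f_n=h\circ\Phi_n$ for a cylinder function $h$. The general case follows because the flows are contractions.
\end{proof}

\begin{prop}[Stability of the curvature bound]\label{p:CD}
The space $\X$ satisfies $\CD(K,\infty)$. If the $\X_n$ are $\RCD(K,\infty)$, then $\ch_2$ is quadratic on $\X$.
\end{prop}

\begin{proof}
Recovery sequences for $f$ and $g$, together with Theorem \ref{t:liminf}, give
\[
\ch_2(f+g)+\ch_2(f-g)\le2\,\ch_2(f)+2\,\ch_2(g).
\]
This inequality implies the parallelogram identity, which proves the second claim.

For the first, it suffices to find a midpoint satisfying \eqref{e:CD} at $t=1/2$. One then iterates, and uses the compactness of $\pr(\Q)$ and the lower semicontinuity of $W_2$ and $\ent$.

Let $\pi$ be an optimal plan between $\mu_i=\rho_i\mm$, $i=0,1$. Let $\pi^\eps$ be its normalized restriction to the set where $\sfd(x,y),\rho_0(x),\rho_1(y)<1/\eps$. This is an optimal plan between measures $\mu^\eps_i$ with bounded densities. As $\eps\downarrow0$, these measures, their entropies and their distance $W_\eps$ converge to those of $\mu_0,\mu_1$.

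Split $\pi^\eps$ into its finitely many restrictions $\sigma$ to $\{r-\eps\le\sfd<r\}$, $r\in\eps\N$. Approximate the marginal densities of each $\sigma$ strongly by uniformly bounded functions $\sigma_{0,n},\sigma_{1,n}\ge0$. For any compact sets $A_n\subset\X_n$, the pairs $(\one_{A_n},\one_{A_n^r})$ are $r$-sandwiches. Their weak limit points $(g,u)$ satisfy $\int g(x)-u(y)\d\sigma\le0$ by Lemma \ref{l:transfer}. Hence
\[
\lims_n\Big(\int_{A_n}\sigma_{0,n}\d\mm_n-\int_{A_n^r}\sigma_{1,n}\d\mm_n\Big)\le0.
\]
By (S) there are subplans of $(\sigma_{0,n}\mm_n,\sigma_{1,n}\mm_n)$ with range $r$ whose mass tends to that of $\sigma$. Add these subplans, restrict to a bounded set losing vanishing mass, and normalize. The marginals $\mu_{i,n}$ have uniformly bounded densities, which converge strongly to those of $\mu^\eps_i$. So their entropies converge, and
\[
W_\eps\le\limi_nW_2(\mu_{0,n},\mu_{1,n})\le\lims_nW_2(\mu_{0,n},\mu_{1,n})\le W_\eps+\eps.
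\]
The first inequality holds because $\Phi_n$ is $1$-Lipschitz and $W_2$ is lower semicontinuous.

Take midpoints $\nu_n$ satisfying \eqref{e:CD}, and a limit point $\nu^\eps$ of $(\Phi_n)_\#\nu_n$. Relative entropy does not increase under push-forward and is jointly lower semicontinuous. Therefore $W_2(\mu_i^\eps,\nu^\eps)\le(W_\eps+\eps)/2$, and $\nu^\eps$ satisfies the entropy inequality up to an error that vanishes with $\eps$. Any limit point of $\nu^\eps$ is the required midpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Submetric convergence is provided by Theorem \ref{t:generic}, or by Proposition \ref{p:conc} and Lemma \ref{l:consistent} in the case of concentration. Apply Theorem \ref{t:liminf}, Proposition \ref{p:limsup}, Theorem \ref{t:flow} and Proposition \ref{p:CD}.
\end{proof}

\begin{rmk}\label{r:rep}
The choice of the representative matters. The standard Gaussian spaces $\R^n$ converge weakly to the pyramid of the infinite Gaussian product \cite{GSV}. The product of the latter with a Gaussian line of variance $2/3$ represents the same pyramid, since each of the two spaces dominates the other. Its Laplacian has the eigenvalue $3/2$. However, any limit of the heat flows of the Gaussian spaces $\R^n$ has spectral measures concentrated on the integers.
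\end{rmk}

\section{Applications}\label{s:app}

\subsection{Weak gradients and compactness}

Theorem \ref{t:liminf} has content even for a constant sequence. The following was known for $\RCD(K,\infty)$ spaces \cite{GH}. A criterion based on interpolation for all transport exponents is given in \cite{GN}.

\begin{cor}[Independence of the exponent]
Let $\X$ be a $\CD(K,\infty)$ n.m.m.s.\ and $p,p'\in(1,\infty)$. If $\ch_p(f)<\infty$ and $|Df|_p\in L^{p'}$, then $\ch_{p'}(f)<\infty$ and $|Df|_{p'}=|Df|_p$ a.e.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:liminf}(a), with exponent $p'$, to the constant sequence $(f,|Df|_p)\in\cR_1(\X)$. This gives $|Df|_{p'}\le|Df|_p$. Then exchange $p$ and $p'$.
\end{proof}

\begin{cor}[Rellich-type compactness]\label{c:rellich}
Let $\X_n$ be $\CD(K,\infty)$ n.m.m.s. Consider finitely many equi-integrable sequences $f_n^i\in L^1(\mm_n)$ with $\sup_n\ch_1(f_n^i)<\infty$. Then a subsequence of $\X_n$ converges submetrically to some $\X'$ as in Lemma \ref{l:capture}, with each $f^i_n$ strongly convergent in $L^1$. If $\X_n\to\X$ in concentration, one can take $\X'=\X$.
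\end{cor}

\begin{proof}
If $(g,u)$ is an $r$-sandwich, then $\psi=\sup_x\big(g(x)-\sfd(x,\cdot)/r\big)$ is $1/r$-Lipschitz and $g\le\psi\le u$. So truncation and \eqref{e:NBV} give, for each $k\in\N$, uniformly bounded and uniformly Lipschitz functions $\psi^{i,k}_n$ with $\|f_n^i-\psi_n^{i,k}\|_1\le1/k$ for all $n$. Make all of them converge strongly, by Lemma \ref{l:capture} or Proposition \ref{p:conc}. Their limits form a Cauchy sequence in $k$, and $f^i_n$ converges strongly to its limit.
\end{proof}

\subsection{Eigenvalues of the Laplacian}

Write $\mathcal E=2\,\ch_2$ and
\[
\lambda_k(\X)=\inf_{\substack{V\subset L^2(\mm)\\ \dim V=k+1}}\ \sup_{f\in V\setminus\{0\}}\frac{\mathcal E(f)}{\|f\|_2^2}\in[0,\infty].
\]
If $\mathcal E$ is quadratic and $\lambda<\lambda_k(\X)$, the spectral subspace of $[0,\lambda]$ has dimension at most $k$. Hence there are $e_1,\dots,e_k$ of norm at most one with
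\begin{equation}\label{e:spec}
\mathcal E(f)\ge\lambda\Big(\|f\|_2^2-\sum_{i=1}^k\langle f,e_i\rangle^2\Big)\qquad\text{for all }f\in L^2.
\end{equation}

\begin{lm}\label{l:usc}
Let $\Y_n,\Y$ be n.m.m.s.\ or extended spaces, with $\mathcal E$ quadratic on $\Y_n$. Assume that every element of each $\cM(\Y;N,R)$ is a limit of elements of $\cM(\Y_n;N,R)$. Then $\lims_n\lambda_k(\Y_n)\le\lambda_k(\Y)$.
\end{lm}

\begin{proof}
Regard $\Y$ as an extended space. A diagonal argument provides projections from $\Y_n$ to $\Y$. Suppose that $\lambda_k(\Y)<\lambda<\lambda_k(\Y_n)$ along a subsequence. Take $e_{i,n}$ as in \eqref{e:spec}, with weak limits $e_i$ along a further subsequence. There is $f\in L^2(\Y)$ of norm one, orthogonal to all $e_i$, with $\mathcal E(f)<\lambda$. Inserting in \eqref{e:spec} the sequence of Proposition \ref{p:limsup} gives $\mathcal E(f)\ge\lambda$, a contradiction.
\end{proof}

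For the opposite inequality, we must prevent functions of low energy from escaping to sets of vanishing measure. The next result says that, when $K=0$, expansion at one large scale controls all smaller sets. It is in the spirit of E.~Milman's passage from concentration to isoperimetry \cite{Mi}. We need the asymptotically sharp constant.

\begin{prop}\label{p:small}
Let $\X$ be a $\CD(0,\infty)$ n.m.m.s., and let $v\in(0,1)$, $s\ge5$ and $T>0$. Assume that $\mm(A^T)\ge v$ for every compact $A$ with $\mm(A)\ge ve^{-s}/(2s)$. Put $h=(s/T)\sqrt{1-4/s}$. Then for every $\lambda\in(0,h^2/4)$ there is $\delta=\delta(v,s,T,\lambda)>0$ such that
\begin{equation}\label{e:small}
\mathcal E(f)\ge\lambda\|f\|_2^2\qquad\text{whenever }\mm(\{f\ne0\})\le\delta.
\end{equation}
\end{prop}

\begin{proof}
First, $\mm$ has finite second moment. Indeed, let $B=B_R(x_0)$ have measure at least $3/4$, and let $A=\{D\le\sfd(x_0,\cdot)<D+1\}$ have positive measure, with $D\ge4R$. Apply Lemma \ref{l:interp} to the normalized restrictions of $\mm$ to $B$ and $A$. At time $t=3R/(D-R)$ the geodesic is concentrated outside $B$. So $1\le\frac14\cdot\frac43\,\mm(A)^{-t}$, and $\mm(A)$ decays exponentially in $D$.

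Put $M=2/v$. For $t\ge0$ let
\[
\mathcal B_t=\{\nu\in\pr(\X):\nu\le Me^t\mm\},\qquad\Psi(t)=\sup_{\nu\in\mathcal B_t}W_2(\nu,\mathcal B_0)<\infty.
\]
Join $\nu\in\mathcal B_t$ to an almost nearest point of $\mathcal B_0$ by Lemma \ref{l:interp}, starting from the latter. At time $\theta$ the geodesic lies in $\mathcal B_{\theta t}$. By the triangle inequality, $\Psi(\theta t)\ge\theta\,\Psi(t)$ for $\theta\in[0,1]$.

Let $\nu\in\mathcal B_s$. The hypothesis gives $\nu(A)\le\mm(A^T)/v+1/s$ for all compact $A$. By (S), a part of $\nu$ of mass exactly $1-1/s$ can be moved, with range $T$, onto a measure bounded by $\frac M2\mm$. The rest of $\nu$, once normalized, lies in $\mathcal B_{2s}$, and we move it into $\mathcal B_0$. The resulting probability measure lies in $\mathcal B_0$. Hence
\[
\Psi(s)^2\le T^2+\tfrac1s\Psi(2s)^2\le T^2+\tfrac4s\Psi(s)^2.
\]
Thus $\Psi(s)\le s/h$, and so $\Psi(t)\le t/h$ for all $t\ge s$.

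Now let $f\ge0$ satisfy $\|f\|_2=1$, $\mathcal E(f)<\lambda$ and $\mm(\{f\neq0\})\le\delta$. Fix $\ell>2$ with $\Lambda:=(\ell\lambda+1)/(\ell-2)<h^2/4$, and put $f_t=(f-t)^+\wedge(e^\ell-1)t$. By Fubini's theorem,
\[
\int_0^\infty\big(\mathcal E(f_t)+t^2\mm(\{f>t\})\big)\frac{{\rm d}t}t\le\ell\lambda+\frac12,\qquad\int_0^\infty\|f_t\|_2^2\frac{{\rm d}t}t\ge\int_{e^{-\ell}}^1(1-\tau)^2\frac{{\rm d}\tau}\tau\ge\ell-2.
\]
So there is $t$ with $f_t\ne0$ and $\mathcal E(f_t)+t^2\mm(\{f>t\})\le\Lambda\|f_t\|_2^2$.

Let $\mu=f_t^2\mm/\|f_t\|_2^2$ and $L=-\log\mm(\{f>t\})\ge-\log\delta$. Jensen's inequality gives $\ent(\mu)\ge L$. The density of $\mu$ is at most $\Lambda e^{2\ell+L}$, so $\mu\in\mathcal B_{L+c}$ with $c=s+2\ell+\log^+\Lambda$. By \cite[Theorem 9.3]{AGS14}, the slope of the entropy at $\mu$ is at most $2\sqrt\Lambda$. Since $\ent\le\log M$ on $\mathcal B_0$, convexity of the entropy gives
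\[
L-\log M\le2\sqrt\Lambda\;W_2(\mu,\mathcal B_0)\le\frac{2\sqrt\Lambda}h\,(L+c).
\]
As $2\sqrt\Lambda<h$, this is impossible for $\delta$ small. For signed $f$, consider $|f|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eig}]
The energy $\mathcal E$ is quadratic on $\X$ by Proposition \ref{p:CD}. Lemma \ref{l:usc} gives $\lims_n\lambda_k(\X_n)\le\lambda_k(\X)$. Suppose that, along a subsequence,
\[
\lambda_k(\X_n)<\lambda<\lambda'<a^2<b^2<\lambda_k(\X),\qquad 0<a<b.
\]

\emph{Step 1: \eqref{e:small} holds on $\X_n$ with constant $\lambda'$, for a fixed $\delta$ and all large $n$.}
By \eqref{e:spec} and the Cauchy--Schwarz inequality, there is $v\in(0,1)$ such that $\mathcal E(f)\ge b^2\|f\|_2^2$ on $\X$ whenever $\mm(\{f\ne0\})\le2v$.

We derive exponential decay in the classical way, compare \cite{GM}. Let $T\ge2$, and let $u\in\cA(\X)$ be $1$-Lipschitz with $\mm(\{u<T\})\le2v$. The function $f=(e^{-au}-e^{-aT})^+$ satisfies $\lip f\le a(f+e^{-aT})$, so $(b-a)\|f\|_2\le ae^{-aT}$. Therefore
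\begin{equation}\label{e:decay}
\mm(\{u<1\})\le Ce^{-2aT},\qquad C=C(a,b).
\end{equation}
It follows that, for fixed $T\ge2$ and large $n$,
\[
\mm_n(A^{T+1})\ge v\qquad\text{for every compact }A\subset\X_n\text{ with }\mm_n(A)\ge2Ce^{-2aT}.
\]
Otherwise, for a sequence of counterexamples $A_n$, the laws of $\sfd_n(\cdot,A_n)\wedge(T+1)$ would have a limit point $\nu$ with $\nu(\{0\})\ge2Ce^{-2aT}$ and $\nu((-\infty,T])\le v$. Since $\X$ represents the limit pyramid, $\nu$ is a limit of laws of $1$-Lipschitz functions $u\in\cA(\X)$. These would eventually violate \eqref{e:decay}.

For large $s$, define $T$ by $2Ce^{-2aT}=ve^{-s}/(2s)$. Then $s/(T+1)\to2a$ as $s\to\infty$. Fix $s$ large and apply Proposition \ref{p:small}, with $T+1$ in place of $T$. This proves Step 1.

\emph{Step 2: passage to the limit.}
Choose orthonormal $e_{0,n},\dots,e_{k,n}\in L^2(\mm_n)$ such that $\mathcal E\le\lambda\|\cdot\|_2^2$ on their span. By Corollary \ref{c:rellich}, along a subsequence $\X_n$ converges submetrically to some $\X'$, and $e_{i,n}\to e_i$ in $L^1$.

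For a unit vector $\alpha\in\R^{k+1}$ put $f_n=\sum_i\alpha_ie_{i,n}$ and $f=\sum_i\alpha_ie_i$. Then $\|f\|_2\le1$. Let $M^{-2}\le\delta$ and $r_n=f_n-T_Mf_n$, so that $\mm_n(\{r_n\ne0\})\le\delta$. By locality and Step 1,
\[
\lambda\ge\mathcal E(T_Mf_n)+\mathcal E(r_n)\ge\mathcal E(T_Mf_n)+\lambda'\big(1-\|T_Mf_n\|_2^2-2M\|r_n\|_1\big).
\]
Let $n\to\infty$, using Theorem \ref{t:liminf}. Then let $M\to\infty$, noting that $M\|f-T_Mf\|_1\to0$. We obtain
\[
\lambda\ge\mathcal E(f)+\lambda'(1-\|f\|_2^2).
\]
Since $\lambda'>\lambda$, this forces $f\ne0$ and $\mathcal E(f)\le\lambda\|f\|_2^2$. So the $e_i$ are linearly independent and $\lambda_k(\X')\le\lambda$.

The measurements of $\X'$ are among those of $\X$. Lemma \ref{l:usc}, applied with $\Y_n=\X$ and $\Y=\X'$, gives $\lambda_k(\X)\le\lambda_k(\X')\le\lambda$. This is a contradiction.

\emph{Step 3: failure for $K<0$.}
By scaling, take $K=-1$. Let $\X_n=[0,2n-1]$, with $\mm_n$ proportional to $e^{-V_n}{\rm d}x$, where $V_n(x)=x(2n-x)/2$. Since $V_n''=-1$, these spaces are $\RCD(-1,\infty)$.

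The normalizing constant is at least $1/(2n)$. For fixed $\eps\in(0,1)$, concavity gives $V_n\ge\eps n/2$ on $[\eps,2n-1]$. So $\mm_n\weakto\delta_0$, and $\X_n$ concentrates to a point, for which $\lambda_1=\infty$. But for $n\ge3$ the function $f_n=(x-n)^+\wedge1$ satisfies
\[
\frac{\mathcal E(f_n)}{\|f_n\|_2^2}\le\frac{e^{-(n^2-1)/2}}{e^{-(2n-2)}}\to0,
\]
and its support has vanishing measure. Hence $\lambda_1(\X_n)\to0$.
\end{proof}

\begin{rmk}
The assumption $K=0$ was used only in Step 1. Under a uniform log-Sobolev inequality, Jensen's inequality gives the conclusion of that step for every $\lambda'$. So the spectral statement of Theorem \ref{t:GV} also extends to weak convergence of pyramids, for every $K\in\R$.
\end{rmk}

\end{document}
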